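# A complete criterion for robust permanence of rank two polynomial and power law dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction network is robustly permanent if the polynomial or power law systems it generates are permanent for all time-dependent coefficients that are bounded above and away from zero. We give a necessary and sufficient condition for robust permanence of networks of rank two, with any number of species. The condition has a local part, which excludes escape along a ray, and a global part, which excludes outward spirals. For rational data it can be checked in polynomial time. The global part cannot be dropped: we exhibit a tropically endotactic planar system that is not permanent, contrary to a theorem of Brunner and Craciun.

## 1. Introduction

Models in biochemistry, ecology and epidemiology typically have polynomial or power law right-hand sides, with coefficients that are poorly known and may fluctuate. It is therefore important to know what the form of the equations alone implies about the survival of species. A system on $\mathbb R^d_{>0}$ is *persistent* if the coordinates of each solution stay bounded away from zero. It is *permanent* if solutions exist for all positive times and ultimately remain in one compact subset of the state space.

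Much is known about sufficient conditions. Permanence with variable coefficients holds for planar endotactic networks [5] and for strongly endotactic networks [7]. Bounded solutions of weakly reversible networks of rank two are persistent [13]. Two recent preprints [12] treat weakly reversible networks with constant coefficients in all dimensions, and Feliu [6] proves persistence of bounded solutions for a class that contains non-endotactic networks.

Much less is known about exact conditions. Boros and Hofbauer [3] characterized permanence, up to a marginal case, for planar systems with constant coefficients and two monomials in each equation. Brunner and Craciun [4] proposed the *tropically endotactic* property as a sufficient condition for planar systems with variable coefficients. They observed that it is not necessary, and left open the gap between necessary and sufficient conditions. We close this gap for all networks of rank two.

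A *network* is a finite list $G=\{(s_i,v_i)\}_{i=1}^m$ of pairs of vectors in $\mathbb R^d$. It generates the systems
$$\dot x=\sum_{i=1}^m\kappa_i(t)\,x^{s_i}v_i,\qquad \varepsilon\le\kappa_i(t)\le1/\varepsilon,\tag{1.1}$$
with $\varepsilon>0$ and measurable $\kappa_i$. The *rank* of $G$ is the dimension of $V=\operatorname{span}\{v_i\}$. Solutions stay in the *compatibility classes* $P=(x_0+V)\cap\mathbb R^d_{>0}$. We call $G$ *robustly permanent* on $P$ if every system (1.1) is permanent on $P$.

Informally, a solution can leave every compact set in two ways. It can run along a ray in logarithmic coordinates; this is detected by *escape directions* (Definition 2.2). Or it can spiral outward. One turn of the most outward spiral is described by a composition of linear maps, exponentials and logarithms, and the condition that it does not expand is called *contraction* (Definition 2.4).

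**Theorem 1.1.** *Let $G$ have rank two, and let $P$ be a compatibility class. Exactly one of the following holds.*

1. *For each $\varepsilon$ there is a compact subset of $P$ in which every solution in $P$ of every system (1.1) ultimately remains.*
2. *Some system (1.1) has a solution in $P$ that ultimately stays outside every compact subset of $P$, in finite or infinite time.*

*The first alternative holds if and only if there is no escape direction and both orientations are contracting. For rational $s_i$, $v_i$, $x_0$, this can be decided in polynomial time.*

In particular, in rank two, boundedness and persistence for all coefficients already imply permanence. No genericity assumption is made.

The condition of [4] is local, and it does not rule out spirals.

**Theorem 1.2.** *The system*
$$\dot x=x^2(x^3+y^3)(1-xy^3),\qquad \dot y=y^2(1+x^3y^3)(x^3-y)\tag{1.2}$$
*is tropically endotactic, but it has solutions that are neither bounded nor bounded away from zero. Hence Theorems 1.1 and 1.2 of [4] are false as stated.*

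Several ingredients have precedents. Comparing dominant monomials with escape directions is the idea of [4]. Our balanced weights are the positive Bergman fans of [1]. Axis-parallel limits of planar polynomial systems are studied in [11]. Products of ratios decide the stability of heteroclinic cycles in [3, 8], and counting exponentials against logarithms comes from the theory of polycycles [10, 14].

Section 2 states the criterion in the plane, Section 3 proves it, and Section 4 extends it to rank two. Section 5 gives examples, including (1.2).

## 2. Differential inclusions

### 2.1. Logarithmic coordinates

In Sections 2 and 3 we take $d=2$ and assume that the $v_i$ span $\mathbb R^2$. Put $X=\log x$. We allow, in place of the monomials, any positive locally Lipschitz rates $R_i$ with
$$\log R_i(x)=\phi_i(X)+O(1),\tag{2.1}$$
where $\phi_i$ is continuous and linear on each cone of a finite fan. For monomials $\phi_i(X)=s_i\cdot X$. Michaelis–Menten and Hill rates also have this form.

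Let $\Phi_\varepsilon(x)$ be the set of vectors $\sum\kappa_iR_i(x)v_i$ with $\kappa_i\in[\varepsilon,1/\varepsilon]$. It is compact and convex, and it depends continuously on $x$. By Filippov's selection lemma [2], the solutions of $\dot x\in\Phi_\varepsilon(x)$ are exactly the solutions of the generated systems. Since $\Phi_\varepsilon\subset\operatorname{int}\Phi_{\varepsilon/2}$, we may perturb velocities slightly when proving a bound for all $\varepsilon$. In particular, we may assume that their components are nonzero.

An *orientation* declares one sense of rotation of the $X$-plane to be forward. In each closed quadrant we use coordinates $U=(a,b)$, equal to $|X_1|$ and $|X_2|$ in some order. The order is chosen so that forward rotation leads from the *entry axis* $b=0$ to the *exit axis* $a=0$. The corresponding concentrations are $x_a=e^{\pm a}$ and $x_b=e^{\pm b}$. We write $U=\rho(\cos\theta,\sin\theta)$ and continue $\theta$ across the axes.

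Let $F_\varepsilon(U)$ be the set of velocities $(\dot a,\dot b)$ given by $\Phi_\varepsilon$. The *class* of a velocity is its pair of signs, and its *slope* is $|\dot b/\dot a|$. It is *forward* if $\dot\theta>0$. The *diagonal* is the line $X_1=X_2$.

A point is *far* if $\rho$ is large enough in terms of the parameters fixed so far. The letters $C,c$ denote positive constants, and $\asymp$ means equality up to bounded positive factors.

### 2.2. Tropical velocities

A finite family of vectors $p_j$ with real weights $\omega_j$ is *balanced* if each nonempty set of the form $\{p_j:\omega_j\ge t\}$ satisfies a linear relation with all coefficients positive. For fixed vectors, the balanced weights form a finite union of closed polyhedral cones.

**Definition 2.1.** Let $\tau$ be a class. Let $w_a,w_b$ be the signed coordinate vectors of the $x$-plane along which $a$ and $b$ change with the signs $\tau$. We write $\gamma\in\Gamma_\tau(U)$ if, for some $\beta\in\mathbb R$, the weighted family
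$$(v_i,\ \phi_i(X))_{i=1}^m,\qquad(-w_a,\ \beta+\log x_a),\qquad(-w_b,\ \beta+\gamma+\log x_b)$$
is balanced.

The graph $\Gamma_\tau\subset\mathbb R^3$, taken over the closed quadrant, is a finite union of closed polyhedral cones. By Lemma 3.2 below, it records the logarithms of the possible slopes of class $\tau$, up to bounded errors. For example, suppose one term dominates each equation, so that $|\dot a|\asymp e^{\alpha(U)}$ and $|\dot b|\asymp e^{\beta(U)}$ with $\alpha,\beta$ linear. Then only one class occurs, and $\gamma=\beta-\alpha$.

### 2.3. Escape directions

**Definition 2.2.** The network has an *escape direction* if, for some orientation and some quadrant, one of the following holds.

- **(E1)** $0\in\Gamma_{++}(a,b)$ for some $a,b>0$.
- **(E2)** $\Gamma_{++}(0,1)\cup\Gamma_{-+}(0,1)$ contains a positive number.
- **(E3)** For some $k>0$, we have $ka\in\Gamma_{++}(a,1)$ for all small $a>0$.

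These correspond to escape along a ray, parallel to an axis, and along a curve $a\approx k^{-1}\log b$.

### 2.4. Contracting orientations

Assume that there is no escape direction, and fix an orientation. At a point $U$ of an open quadrant, list the pairs $(\tau,\gamma)$ that describe forward motion, from the most outward to the most inward:

1. class $++$, with $\gamma$ increasing through $(0,\infty)$;
2. class $-+$, with $\gamma$ decreasing through $\mathbb R$;
3. class $--$, with $\gamma$ increasing through $(-\infty,0]$.

The *leading direction* at $U$ is the first pair with $\gamma\in\Gamma_\tau(U)$.

If any pair qualifies, there is a first one. Indeed, in a balanced family the weight of $-w_b$ is at most $\max\phi_i$, so for large $\gamma$ the vector $-w_a$ has the least weight. The other vectors then span the plane positively, and the sign of $w_a$ is immaterial. Thus $\Gamma_{++}(U)$ and $\Gamma_{-+}(U)$ contain the same large numbers. Likewise $\Gamma_{-+}(U)$ and $\Gamma_{--}(U)$ contain the same very negative numbers. The claim follows because these sets are closed and (E1) fails.

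Cut the quadrant by finitely many rays, including $a=b$, into open *sectors*. Make them so fine that, over each sector, every $\Gamma_\tau$ is a union of bands whose finite boundaries are graphs of linear forms, and these forms cross neither each other nor zero. In each sector, either there is no leading direction, or $\tau$ is constant and $\gamma$ is a linear form that is positive, negative or identically zero. A linear form that does not vanish in a sector $\Sigma$ satisfies
$$|\gamma(U)|\ge c\operatorname{dist}(U,\partial\Sigma).\tag{2.2}$$

A sector is *outward* if $\gamma>0$, or if $\gamma\equiv0$ and $\tau=-+$. It is *inward* if $\gamma<0$, or if $\gamma\equiv0$ and $\tau=--$. It is *damped* if $\gamma\equiv0$. In an outward sector we call $b$ the *moving* coordinate and $a$ the *resting* coordinate. In an inward sector these roles are reversed.

The sectors adjacent to the entry and exit axes are called *first* and *last*. Since the $\Gamma_\tau$ are closed and (E2), (E3) fail, we have the following.

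- Over the last sector $\Gamma_{++}$ has no positive values. By reversing the orientation, over the first sector it has no negative values.
- If the last sector is outward, then $\tau=-+$ and $\gamma=k'a$ with $k'\ge0$.

**Definition 2.3.** A quadrant is *blocked* if one of its sectors has no leading direction, or if its first sector is inward with $\tau=--$ or $\gamma(1,0)<0$. To any other quadrant we attach maps $D,E$ and a *multiplier* $\lambda\in(0,\infty]$.

Let $q$ be the product, over the rays between consecutive sectors, of the new resting coordinate divided by the old one. Start from $D=E=\mathrm{id}$ and $\lambda=q$, and make the following changes.

- If the first sector is inward, then $\gamma=-kb$ there, with $k>0$. Put $D=\log$ and divide $\lambda$ by $k$.
- If the last sector is outward with $k'>0$, put $E=\exp$ and multiply $\lambda$ by $k'$.
- If the last sector is outward with $k'=0$, put $\lambda=\infty$.

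The quadrant is *damped* if it has a damped sector.

We will see that the most outward solution entering at $(L,0)$ exits near $(0,E(\lambda D(L)))$. Going forward through the quadrants, let the *height* fall by one on entering a quadrant with $D=\log$, and rise by one on leaving a quadrant with $E=\exp$. Let $h$ be its net change over a full turn. If $h=0$, let $\Lambda$ be the product of the multipliers of the quadrants of least height.

**Definition 2.4.** The orientation is *contracting* if one of the following holds:

- some quadrant is blocked;
- $h<0$;
- $h=0$ and $\Lambda<1$;
- $h=0$, $\Lambda=1$, and some quadrant of least height is damped.

## 3. Permanence of planar systems

**Theorem 3.1.** *If there is no escape direction and both orientations are contracting, then alternative 1 of Theorem 1.1 holds on $\mathbb R^2_{>0}$. Otherwise alternative 2 holds.*

We first relate the sets $\Gamma_\tau$ to actual velocities and dispose of escape directions. We then show that a solution gains nothing by reversing its sense of rotation. Finally, we bound the passage through a quadrant from above and below, and compose the bounds.

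We use Hoffman's bound [9]: for a fixed matrix $M$, the distance from $z$ to the cone $\{Mz\le0\}$ is at most $C\|(Mz)^+\|$.

**Lemma 3.2.**

(a) *Fix $\varepsilon$. If $F_\varepsilon(U)$ contains a velocity of class $\tau$ and slope $e^\gamma$, then $(U,\gamma)$ is within bounded distance of $\Gamma_\tau$.*

(b) *For each $K$ there is $\varepsilon$ such that, if $\gamma\in\Gamma_\tau(U')$ and $|U-U'|\le K$, then $F_\varepsilon(U)$ contains a velocity of class $\tau$ and slope $\asymp e^\gamma$.*

(c) *For each $K$ and $\varepsilon$ there is $\varepsilon'$ such that $\Phi_\varepsilon(x')\subset\Phi_{\varepsilon'}(x)$ whenever $|X-X'|\le K$.*

(d) *For each $M\ge1$ there is $K$ with the following property. If $u\in\Phi_\varepsilon(x)$ has nonzero components and $|\log|u_2/u_1||\ge K$, then $\Phi_{\varepsilon/2M}(x)$ contains vectors with the same signs whose slopes are at least $M$ times larger, and at least $M$ times smaller.*

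*Proof.* Part (c) holds because the $\phi_i$ are Lipschitz.

Fix vectors $p_j$, and fix one positive relation for each subset that admits one. Given balanced weights $\omega$, multiply the relation for $\{j:\omega_j\ge t\}$ by $e^t$, and sum over the distinct weights $t$. This gives a relation $\sum z_jp_j=0$ with $z_j\asymp e^{\omega_j}$, which proves (b).

Conversely, write a positive relation as $z=\sum t_lz^l$, where $t_l>0$ and the $z^l$ are among the finitely many generators of the cone of nonnegative relations. Put $\omega_j=\max\{\log t_l:z^l_j>0\}$. Each set $\{j:\omega_j\ge t\}$ is a union of supports of nonnegative relations, so $\omega$ is balanced. Also $z_j\asymp e^{\omega_j}$. Apply this to the relation expressing the given velocity in terms of the $v_i$. It shows that $(U,\log|\dot a|,\gamma)$ satisfies, up to bounded errors, the inequalities of one of the finitely many cones in Definition 2.1. Hoffman's bound gives (a).

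For (d), suppose $0<u_1\le e^{-K}|u_2|$; the other cases are symmetric. Let $W\ge u_1$ be the sum of the positive terms of $u_1$, and let $t=(2M)^{\pm1}$. Multiply the coefficients of those terms by $1+(t-1)u_1/W$, which lies between $1$ and $t$. This replaces $u_1$ by $tu_1$ and changes $u_2$ by at most $CMu_1$. For large $K$ the latter is less than $|u_2|/2$. ∎

The next lemma follows an escape direction with a polygonal line.

**Lemma 3.3.** *If there is an escape direction, alternative 2 holds.*

*Proof.* For large integers $n$, let $(U_n,\gamma_n)$ be
$$(n(a,b),\,0),\qquad((0,n),\,n\gamma),\qquad((k^{-1}\log n,n),\,\log n)$$
in cases (E1), (E2), (E3), respectively. Here $\gamma$ is the positive number in (E2). Let $x^n$ be the point with coordinates $U_n$. Lemma 3.2(b) gives a fixed $\varepsilon$ and positive multiples $u^n$ of elements of $\Phi_\varepsilon(x^n)$, of the relevant class, with
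$$|u^n_b|=x^n_b,\qquad|u_a^n|\asymp e^{-\gamma_n}x^n_a .$$

For a coordinate $l$ with $x^n_l\to\infty$, put $y_l^n=\sum_{j<n}u_l^j$. If $x_l^n\to0$, put $y_l^n=-\sum_{j\ge n}u_l^j$. The summands are comparable to a geometric sequence or to $j^{\pm1/k-1}$, so $y_l^n\asymp x_l^n$. The only remaining case is the coordinate $a$ in (E2). There $x_a^n$ is constant and $\sum|u_a^j|<\infty$, and we put $y_a^n=x_a^n-\sum_{j\ge n}u_a^j$.

Now $y^{n+1}-y^n=u^n$, and for large $n$ the segment $[y^n,y^{n+1}]$ lies within bounded logarithmic distance of $x^n$. By Lemma 3.2(c), these segments are traced by a solution for some $\varepsilon'$. ∎

In the remaining lemmas we assume that there is no escape direction.

**Lemma 3.4.** *Fix $\varepsilon$.*

(a) *In each strip $a\le K$, all velocities at far points satisfy $\dot b\le C|\dot a|$. The same holds with $a$ and $b$ interchanged.*

(b) *At far points, $F_\varepsilon(U)$ does not meet the ray $\{tU:t\ge0\}$. On a closed subcone of an open quadrant, the directions of its elements are bounded away from the direction of $U$.*

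*Proof.* If (a) fails, Lemma 3.2(a) shows that some polyhedral cone $Q\subset\Gamma_{\pm+}$ contains points $(a_n,b_n,\gamma_n)$ with $a_n$ bounded and $b_n,\gamma_n\to\infty$. By Hoffman's bound, these are within bounded distance of $Q\cap\{a=0\}$. This gives (E2).

Suppose that the first assertion of (b) fails at points $U_n\to\infty$. After a perturbation, the velocities are positive multiples of $U_n$. By (a), $a_n,b_n\to\infty$. Along a subsequence, $(U_n,\log(b_n/a_n))$ is within bounded distance of one cone $Q\subset\Gamma_{++}$. Dividing by $\rho_n$ gives $(r,0)\in Q$, where $r=\lim U_n/\rho_n$.

Since (E1) fails, $r$ lies on an axis, say $r=(0,1)$. Then $\log(b_n/a_n)\to\infty$, so $Q$ contains a point $z=(a',b',\gamma')$ with $a',\gamma'>0$. The points $tz+(1-tb')(0,1,0)$, for small $t>0$, give (E3).

If the second assertion fails, the same rescaling gives (E1). ∎

Fix $\varepsilon$ and a large $R_0$, and regard $\theta$ as a real variable. A *forward arc* is a Lipschitz curve in $\{\rho\ge R_0\}$ whose derivative, almost everywhere, is either a forward element of $F_\varepsilon$ or points radially inward. The following lemma reduces arbitrary solutions to forward arcs.

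**Lemma 3.5.** *Consider a solution in $\{\rho\ge R_0\}$.*

(a) *If $t_1<t_2$ and $\theta(t_1)=\theta(t_2)$, then $\rho(t_2)<\rho(t_1)$.*

(b) *If $\theta(T)=\max_{[0,T]}\theta$, a forward arc joins $(\rho(0),\theta(0))$ to $(\rho(T),\theta(T))$.*

(c) *The solution cannot stay in a compact rectangle of the $(\rho,\theta)$-plane for all positive times.*

*Proof.* Fix a compact rectangle in $\{\rho\ge R_0\}$. At each of its points, Lemma 3.4(b) lets us separate the compact convex set $F_\varepsilon$ strictly from the outward ray. Hence there is a number $g$ such that $\dot\rho<g\dot\theta$ for all velocities at that point. This condition is open, and it is convex in $g$. A partition of unity therefore gives a smooth, compactly supported function $g(\rho,\theta)$ satisfying it on the whole rectangle.

Let $H(\rho,\theta)$ be the value at $\theta=0$ of the solution of $d\rho/d\theta=g$ through $(\rho,\theta)$. Then $H_\rho>0$ and $\dot H=H_\rho(\dot\rho-g\dot\theta)\le-c$ on the rectangle. This proves (a) and (c).

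For (b), consider the open set of times at which $\theta$ is below its running maximum. At the ends of each component, $\theta$ has the same value. Replace the solution on that component by the radial segment between its endpoints, which points inward by (a). The resulting curve is Lipschitz. At almost every other time it has the original derivative, with $\dot\theta\ge0$. If $\dot\theta=0$, then $\dot\rho<0$ by Lemma 3.4(b). ∎

To estimate forward arcs, let $\mu(U)$ be the supremum of $\dot\rho/(\rho\dot\theta)$ over forward velocities, with $\sup\emptyset=-\infty$. Let
$$\mu_0=\tan\theta\ \text{ in outward sectors},\qquad\mu_0=-\cot\theta\ \text{ in inward sectors}.$$
Solutions of $d\log\rho/d\theta=\mu_0$ keep the resting coordinate constant within each sector. We call the resting coordinate the *size* of a point.

If the first sector is inward, fix a small angle $\theta_1>0$ in it; otherwise put $\theta_1=0$. If the last sector is outward, fix an angle $\theta_2$ in it; otherwise put $\theta_2=\pi/2$. On the *middle part* $\theta_1\le\theta\le\theta_2$ of an unblocked quadrant, $\mu_0$ is bounded. Across this part, the solutions of $d\log\rho/d\theta=\mu_0$ multiply the size by $q$.

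**Lemma 3.6.** *Fix $\varepsilon$, and let $R_0$ be large. The radius along a forward arc in one quadrant is bounded in terms of its initial radius. Suppose the arc runs from $(L,0)$ to $(0,L')$. If the quadrant is blocked, then $L'\le C$. Otherwise*
$$L'\le E(\lambda'D(L)+C).$$
*Here $\lambda'$ may be any number greater than $\lambda$, with $C$ depending on $\lambda'$. If the quadrant is damped, the bound holds for some finite $\lambda'<\lambda$.*

*Proof.* **Bounds on velocities.** Let $U$ lie in a sector $\Sigma$, at distance at least $K$ from its sides, with $K$ large. For a forward velocity at $U$, Lemma 3.2(a) gives $U'\in\Sigma$ and $\gamma'\in\Gamma_{\tau'}(U')$ within bounded distance of $U$ and of the logarithm of the slope.

If $\tau'=++$, then $\gamma'>0$. In the first sector this was noted in Section 2.4. In other sectors, forwardness gives $\gamma'\ge-C$, whereas negative elements of $\Gamma_{++}(U')$ are below $-cK$ by (2.2). The class $+-$ is never forward. So $(\tau',\gamma')$ either does not precede the leading direction in our list, or has $\tau'=--$ and $\gamma'>0$. Hence, according to the leading direction $(\tau,\gamma)$, all forward velocities at $U$ satisfy
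$$\begin{array}{ll}\tau=++:&\dot a\le Ce^{-\gamma}\dot b\ \text{ whenever }\dot a>0,\\ \tau=-+:&\dot a<0,\quad\dot b\le Ce^{\gamma}|\dot a|,\\ \tau=--:&\dot a<0,\quad\dot b\le-ce^{\gamma}|\dot a|.\end{array}\tag{3.1}$$

If there is no leading direction, they have class $--$ and slope at least $ce^{c\operatorname{dist}(U,\partial\Sigma)}$. At far points of a closed subsector such velocities are not forward, so no forward arc crosses that sector.

**Near the axes.** Near the entry axis, (3.1) and Lemma 3.4(a) give $\dot a\le C\dot b$ for forward velocities with $\dot a>0$. So $\mu$ is bounded above there.

Near the exit axis, the same two facts show that forward velocities satisfy $\dot a<0$ and $\dot b\le Ce^{k'a}|\dot a|$. Here we put $k'=0$ unless the last sector is outward. Therefore
$$b+C\int_0^ae^{k's}\,ds\quad\text{does not increase along forward arcs.}\tag{3.2}$$
If $k'=0$, then $\mu$ is bounded above there too. Away from the axes, $\mu$ is bounded above by Lemma 3.4(b). This proves the first assertion.

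If the last sector is outward and the size at $\theta_2$ is $S$, then (3.2) gives $L'\le e^{k'S+C}$ for $k'>0$, and $L'\le CS$ for $k'=0$.

Suppose now that the first sector is inward, and consider the region $b\ge K$, $\theta\le\theta_1$.

- If $\tau=-+$ and $\gamma=-kb$, then $e^{kb}+Ca$ does not increase there, by (3.1). The radius is $O(L)$, so the size at $\theta_1$ is at most $k^{-1}\log L+C$.
- If $\tau=--$ or $\gamma(1,0)<0$, then $\dot b\le Ce^{-ca}|\dot a|$ there. So $b-Cc^{-1}e^{-ca}$ does not increase, and the size at $\theta_1$ is bounded. This finishes the blocked case.

**The middle part.** Here $\mu$ is bounded above. On closed subsectors, (3.1) gives $\mu\le\mu_0+o(1)$ as $\rho\to\infty$, and $\mu\le\mu_0-c$ if the sector is damped. Integrate $d\log\rho\le\mu\,d\theta$ from the last time at which the radius is below a large constant, or from $\theta_1$ if there is no such time. An initial size $S$ becomes at most $q'S+C$. Here $q'$ is any number greater than $q$, or some number less than $q$ if a damped sector meets the middle part.

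Composing the three estimates proves the lemma. ∎

The next lemma shows that these bounds are sharp. Its last assertion will decide the case $\Lambda=1$.

**Lemma 3.7.** *Consider an unblocked quadrant. Put $\lambda'=\lambda$ if it is undamped, and otherwise choose any $\lambda'\in(0,\lambda)$. There is $C$ such that, for small $\varepsilon$ and all large $L$, some solution runs from $(L,0)$ to $(0,L')$ with*
$$L'\ge E(\lambda'D(L)-C),$$
*and its least radius tends to infinity with $L$.*

*In an undamped quadrant, $-C$ can be replaced by any prescribed number, at the price of decreasing $\varepsilon$, in each of two cases: if $D=\log$; or if $D=E=\mathrm{id}$ and the quadrant is not $\{X_1,X_2\ge0\}$.*

*Proof.* **Straightening velocities.** Fix a sector $\Sigma$ and numbers $K,\delta>0$. We claim that, for small $\varepsilon$, each far point $U$ of the quadrant within distance $K$ of $\Sigma$ has a velocity of the leading class of $\Sigma$ whose resting component is at most $\delta$ times its moving component in absolute value. There is one exception. If $\Sigma$ borders the diagonal and $x_{\rm mov}<x_{\rm rest}$ in $\Sigma$, we exclude a strip of bounded width about the diagonal.

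Let $U'$ be the nearest point of $\overline\Sigma$. Lemma 3.2(b) gives a velocity for which the ratio is $\asymp e^{-|\gamma(U')|}$. If $|\gamma(U')|$ is large, this suffices. If it is bounded and $U$ is at a large distance from the diagonal, the corresponding vector of $\Phi_\varepsilon$ has a very large or very small slope, and Lemma 3.2(d) applies.

Finally, let $U$ be within distance $K_1$ of the diagonal, with $x_{\rm rest}<x_{\rm mov}$ in $\Sigma$. Take a point of $\Sigma$, at bounded distance from $U$, where $x_{\rm rest}/x_{\rm mov}=e^{-K_2}$. There Lemma 3.2(b) gives a vector $u\in\Phi_\varepsilon$ with $|u_{\rm rest}/u_{\rm mov}|\le Ce^{-K_2}$, and $C$ does not depend on $K_2$. By Lemma 3.2(c), $u$ is also available at $U$ for a smaller $\varepsilon$. It gives a ratio at most $Ce^{2K_1-K_2}$. Taking $K_2$ large proves the claim.

**Lower bounds for $\mu$.** Taking $\delta$ small in the claim, we get $\mu\ge-C$ at far points of the middle part, except possibly in a strip about the diagonal. To cover that strip, use the adjacent sector in which $x_b<x_a$. If it is inward, the claim applies to it without exception. If it is outward, Lemma 3.2(b) gives velocities throughout the strip that either have class $-+$, or have class $++$ and very large slope, because (E1) fails. In both cases $\mu\ge-C$.

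Combining this with Lemma 3.2(b) and (2.2), we obtain in each undamped sector of the middle part
$$\mu\ge\mu_0-Ce^{-c\operatorname{dist}(U,\partial\Sigma)}.\tag{3.3}$$
These two bounds remain valid, with the same constants, when $\varepsilon$ decreases. On closed subsectors of a damped sector, the claim gives $\mu\ge\mu_0-o(1)$ at far points as $\varepsilon\to0$.

**The extremal solution.** Outside the middle part, forward velocities of class $-+$ exist by Lemma 3.2(b). So $\mu$ is finite at all far points. By Lemma 3.4(b), it is attained and continuous there. Peano's theorem gives a solution of $d\log\rho/d\theta=\mu$ starting at $(L,0)$. A measurable choice of maximizing velocities turns it into a solution of the inclusion. By Lemma 3.6 it does not blow up, and the following estimates keep it far out.

Suppose $D=\log$. Velocities of class $-+$ and slope $\asymp e^{-kb}$ are available for $\theta\le\theta_1$. Since $\theta_1$ is small, the corresponding vectors of $\Phi_\varepsilon$ have very large or very small slope. By Lemma 3.2(d), for any $M$ and small $\varepsilon$, some forward velocity increases $e^{kb}+Ma$. The extremal velocity lies between this one and the outward ray, so it also increases $e^{kb}+Ma$. Hence the size at $\theta_1$ is at least $k^{-1}\log(ML/2)$.

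In the middle part, let the initial size be $S$. Since $\mu\ge-C$, we have $\rho\ge cS$ throughout. The error term in (3.3) therefore has integral $O(1/S)$ with respect to $\theta$. If no damped sector is met, the final size is at least $qS-C$. Otherwise it is at least $q'S$, for any prescribed $q'<q$ and small $\varepsilon$.

Suppose the last sector is outward, and let the size at $\theta_2$ be $S$. If $k'>0$, Lemma 3.2(b) shows as above that $b+ce^{k'a}$ increases, so $L'\ge e^{k'S-C}$. If $k'=0$, the claim shows that $b+Ma$ increases for any $M$ and small $\varepsilon$, so $L'\ge MS$.

Composing these estimates proves the main bound. Taking $M$ large also proves the last assertion when $D=\log$.

**Overshooting a turn.** Let the quadrant be undamped, with $D=E=\mathrm{id}$. Then its first sector is outward and its last sector is inward. So along some ray an outward sector $\Sigma$ is followed by an inward one. The exception in the claim affects this ray only if it is the diagonal of $\{X_1,X_2\ge0\}$.

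In any other quadrant, for any $K$ and small $\varepsilon$, the claim for $\Sigma$ gives
$$\mu\ge\tan\theta-1\ge\mu_0+1$$
in the strip of width $K$ following the ray. We may assume that $\rho\le C_1L$ along the extremal solution, with $C_1$ independent of $K$; otherwise $\mu\ge-C$ already gives $L'\ge2\lambda L$. The solution then spends an angle of at least $K/(C_1L)$ in the strip. With (3.3), this gives
$$\log\frac{L'}{\lambda L}\ge\frac{K/C_1-C}{L}.$$
Since $K$ is arbitrary, the proof is complete. ∎

*Proof of Theorem 3.1.* By Lemma 3.3, we may assume that there is no escape direction.

**The return map.** Consider an orientation with no blocked quadrant. Record the heights of the quadrants during one full turn, and take a lowest one as the new starting quadrant. If a curve enters it at $(L,0)$, put $S=D(L)$.

The bounds of Lemmas 3.6 and 3.7 estimate the value of $S$ after one turn by a composition of increasing affine maps, exponentials and logarithms. Match exponentials with later logarithms as one matches parentheses. By induction on the nesting, a matched pair together with everything between its two members changes a large argument by a bounded amount.

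If $h\le0$, the final height is the least one along the turn, so every exponential is matched. If $h\ge0$, the initial height is the least one, so every logarithm is matched. The composition is therefore
$$O(\log S)\ \text{ if }h<0,\qquad\text{at least }e^{cS}\ \text{ if }h>0,\qquad\Big(\prod\lambda'\Big)S+O(1)\ \text{ if }h=0,$$
where the product is over the quadrants of least height.

**A non-contracting orientation.** Use the bounds of Lemma 3.7. If $h>0$, or if $h=0$ and $\Lambda>1$, we can arrange that one turn increases every large $S$ by at least $1$.

In the remaining case $h=0$, $\Lambda=1$, and all lowest quadrants are undamped. If a logarithm occurs, the least height is entered through a logarithm. If none occurs, then every quadrant is lowest and has $D=E=\mathrm{id}$. Either way, the last assertion of Lemma 3.7 applies to some lowest quadrant, and it makes the $O(1)$ term at least $1$.

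Concatenating turns gives a solution with $\rho\to\infty$. This is alternative 2.

**Two contracting orientations.** Fix $\varepsilon$ and use Lemma 3.6. In an unblocked orientation with $h=0$, we can choose the $\lambda'$ with $\prod\lambda'<1$. So in each unblocked orientation, a full turn of a forward arc takes $S$ to at most $\max\{S-1,C\}$. In a blocked orientation, the radius is at most $C$ after the blocked quadrant is crossed.

Hence there are an increasing function $B$ and a constant $R_1\ge R_0$ with the following properties, for both orientations. A forward arc with initial radius at most $r$ stays in $\{\rho\le B(r)\}$. Once it has turned through an angle $B(r)$, it stays in $\{\rho\le R_1\}$.

Let a solution lie in $\{\rho\ge R_0\}$ during $[t_0,T]$. Let $t'$ be the first time in this interval with $\theta(t')=\theta(T)$. By Lemma 3.5(a), $\rho(T)\le\rho(t')$. At time $t'$ the angle is a running maximum for one of the two orientations, so Lemma 3.5(b) gives
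$$\rho(T)\le B(\rho(t_0)).$$
Thus all solutions are bounded in logarithmic coordinates and exist for all positive times. Moreover, a solution that visits $\{\rho\le R_1\}$ stays in $\{\rho\le B(R_1)\}$ afterwards.

Suppose that a solution never visits $\{\rho\le R_1\}$. By Lemma 3.5(c), its angle is unbounded. Lemma 3.5(b) then gives forward arcs of arbitrarily large angular length from its initial point to later points on it. Their endpoints eventually satisfy $\rho\le R_1$, a contradiction. This proves alternative 1. ∎

## 4. Polynomial dynamical systems with conserved quantities

### 4.1. Definitions

Let $G$ have rank two. A class $P$ is then an open convex polygon that contains no line. We replace the four quadrants by a cyclic sequence of *corners*, each with affine coordinates $(y_1,y_2)$. Fix a large $A$. Call a coordinate *small* if it lies in $(0,e^{-A}]$ and *large* if it is at least $e^A$.

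- At each vertex, take affine functions that are positive on $P$ and vanish on the two adjacent edges. The corner is the region where both are small.
- If $P$ has two nonparallel unbounded edges, let $\ell,\ell'$ be the affine functions chosen for them. Add the three corners where $(\ell,\ell')$ is (small, large), (large, large) and (large, small).
- If $P$ has two parallel unbounded edges, take an affine function $t$ that increases along them. Add the two corners where $(\ell,t)$ or $(\ell',t)$ is (small, large).

In a corner, each concentration has the form $c_0+c_1y_1+c_2y_2$. It is comparable to the largest of its terms with a positive coefficient. Indeed, positivity on $P$ forces the coefficient of a large coordinate to be nonnegative. If no large coordinate appears, then either $c_0>0$, or $c_0=0$ and all coefficients are nonnegative.

So in the coordinates $y$ the rates satisfy (2.1), with $\phi_i$ linear on each side of $a=b$. Definitions 2.1–2.4 now apply to the cyclic sequence of corners. This is the criterion in Theorem 1.1.

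### 4.2. Permanence in rank two

*Proof of Theorem 1.1.* Two consecutive corners share a coordinate $y_b$. Call their other coordinates $y$ and $y'$. Then $y'$ is an affine function of $y$ and $y_b$ with a nonzero coefficient of $y$, and it does not involve $y_b$ when $y_b$ is large. Far out in the strip between the corners, $y$ and $y'$ stay in a compact subset of $(0,\infty)$.

We can therefore interpolate monotonically between $|\log y|$ in the first corner and $-|\log y'|$ in the second. This gives a smooth coordinate $a(y,y_b)$ with $\partial a/\partial y\ne0$. It is smooth up to $y_b=0$ when $y_b$ is small, and independent of $y_b$ when $y_b$ is large.

These coordinates identify the complement of a compact subset of $P$ with the far part of a surface made of quadrants glued cyclically along their axes. The functions $\rho$ and $\theta$ are defined on this surface. Outside the strips $|a|\le A$, all estimates of Section 3 hold as they stand. In Lemma 3.3, case (E2), we use $U_n=(A+1,n)$, which Lemma 3.2(b) allows.

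It remains to treat the strips. At two far points of a strip with the same $b$, all concentrations are comparable, so Lemma 3.2(c) holds between them. A vector with velocity $(\dot a,\dot b)$ at one of the points has velocity
$$\big(\eta\,\dot a+O(e^{-b}|\dot b|),\ \dot b\big),\qquad \eta\asymp1,$$
at the other. Comparing with a point of the adjacent corner gives two facts.

First, Lemma 3.4(a) holds throughout the strip. Hence so does Lemma 3.4(b), and $\mu\le C$ there.

Second, suppose no corner is blocked. The leading direction of the last sector before the strip has $\dot a<0$ and $\gamma(0,1)\le0$. So, for a fixed small $\varepsilon$, every far point of the strip has a velocity with $\dot a<0$ and $|\dot b|\le C|\dot a|$. Hence $\mu\ge-C$ there.

A strip has angular width $O(1/\rho)$. It therefore adds only bounded terms to the estimates of Lemmas 3.6 and 3.7, and these are absorbed in the constants. Some corner is not of type (large, large), as the case $\Lambda=1$ requires. The proof of Theorem 3.1 now applies unchanged.

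For the complexity statement, note that there are $O(d)$ corners. In each, the equalities between the $m+2$ weights cut the four-dimensional space of $(a,b,\beta,\gamma)$ into polynomially many cones. On each cone, balancedness is decided by at most $m+2$ linear programs. Projection in fixed dimension then gives the $\Gamma_\tau$, the sectors and the multipliers in polynomial time. ∎

## 5. Example systems

### 5.1. A tropically endotactic system that is not permanent

*Proof of Theorem 1.2.* Put $X=\log x$ and $Y=\log y$. After division of the vector field by $2x^3y^3$, system (1.2) becomes
$$\dot X=-\sinh(3Y-X)-\sinh2X,\qquad\dot Y=\sinh(3X+Y)-\sinh2Y.$$
This is invariant under a quarter turn. At far points of the first quadrant,
$$\dot a\asymp-e^{\max(3b-a,\,2a)},\qquad|\dot b|\le Ce^{\max(3a+b,\,2b)},$$
and $\dot b\asymp e^{3a+b}$ for $b\le\frac52a$.

So the motion is counterclockwise, outward for $b<2a$ and inward for $b>2a$. The quantity $d\log\rho/d\theta$ is bounded and tends to $\mu_0$ off the ray $b=2a$. Each quadrant has multiplier $2$, and a far solution multiplies $\rho$ by a factor close to $16$ on every turn. Along it, each coordinate has lower limit $0$ and upper limit $\infty$.

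We now verify the definition in [4]. It asks for a fan and for cones $K(N)$ whose interiors contain the vector field on fattened versions of the cones $N$ of the fan. The $K(N)$ must grow on passing to faces. For nonzero $N$, they must miss the interior of the escape cone $B^\delta(N)$.

The sign of $\dot x$ is that of $-(X+3Y)$, and the sign of $\dot y$ is that of $3X-Y$. Take the fan with rays
$$(1,3),\quad(-3,1),\quad(-1,-3),\quad(3,-1).$$
For a two-dimensional cone, let $K(N)$ be the closed quadrant given by the two signs. For a ray, let it be the closed half-plane given by the sign of the component that does not vanish there. For the origin, take $\mathbb R^2$. The first two requirements are then satisfied.

Each nonzero $N$ lies, apart from the origin, in a half-plane $\{\sigma X_l>0\}$ for which $K(N)\subset\{u:\sigma u_l\le0\}$. Here $\sigma=\pm1$ and $(X_1,X_2)=(X,Y)$. For the ray $(1,3)$ and the cone preceding it, this half-plane is $X>0$; the other cases follow by rotation. The cone $B^\delta(N)$ is spanned by tangents far out along curves whose logarithms go to infinity in directions of $N$. It therefore lies in $\{u:\sigma u_l\ge0\}$, as shown in [4, Figure 2], and its interior misses $K(N)$. ∎

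The proof in [4] builds two polygonal lines and then joins them along two lines parallel to the axes. Joining them imposes two matching conditions, which cannot both be met here.

This difficulty does not arise for a two-species mass action network in which a coordinate axis is not invariant. If $x$ is produced when $x=0$, then near the negative $X$-axis we have $\dot a\le-ce^{a-Cb}$ and $|\dot b|\le Ce^{Cb}$. Both orientations are then blocked, so the absence of escape directions is by itself necessary and sufficient.

### 5.2. Lotka–Volterra systems

Consider
$$\dot x=\kappa_1x-\kappa_2xy,\qquad\dot y=\kappa_2xy-\kappa_3y-\nu\kappa_4y^2,\qquad\nu\in\{0,1\}.$$
In logarithmic coordinates, $\dot X=\kappa_1-\kappa_2e^Y$ and $\dot Y=\kappa_2e^X-\kappa_3-\nu\kappa_4e^Y$.

Class $++$ does not occur over any open quadrant. Along each axis, the radial component is at most a constant times the transversal one. So there is no escape direction. The clockwise orientation is blocked in the third quadrant. The counterclockwise data are as follows.

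| Quadrant | $\nu=0$ | $\nu=1$ |
|---|---|---|
| I | $\gamma=a-b$, $\lambda=1$ | $\gamma=\max(a-b,0)$, $\lambda=1$ |
| II | $\gamma=a$, $E=\exp$, $\lambda=1$ | $\gamma=0$, $\lambda=\infty$ |
| III | $\gamma=0$, $\lambda=\infty$ | $\gamma=0$, $\lambda=\infty$ |
| IV | $\gamma=-b$, $D=\log$, $\lambda=1$ | $\gamma=-b$, $D=\log$, $\lambda=1$ |

For $\nu=0$ we have $h=0$. The lowest quadrants are IV, I and II, which are undamped, and $\Lambda=1$. So the classical network is not robustly permanent, in agreement with [5].

For $\nu=1$ we have $h=-1$. Competition among predators alone therefore makes the network robustly permanent. This system is not tropically endotactic, since $\dot x<0$ occurs for bounded $y$ and arbitrarily small $x$.

### 5.3. A cyclic network with three species

For positive integers $p,r$, consider the mass action reaction
$$pX+rY\longrightarrow(p-1)X+(r+1)Y$$
together with its two images under $X\to Y\to Z\to X$. The classes are triangles with three equivalent corners. Near the vertex $x=y=0$, put $a=-\log x$ and $b=-\log y$. Up to bounded positive coefficients,
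$$\dot a=-e^{-(r-1)a}+e^{-(p-1)a-rb},\qquad\dot b=e^{-(p-1)b}-e^{-pa-(r-1)b}.$$

If $p\ge r$, the first term of $\dot a$ dominates in the open quadrant, so class $++$ does not occur. Along each axis the transversal component is $\asymp1$ and the other is bounded. So there is no escape direction. The reverse orientation is blocked in the sector along $b=0$.

If $p<r$, the first term of $\dot b$ dominates the other term of $\dot b$ and the positive term of $\dot a$, and there is again no escape direction.

Comparing the two first terms gives the following cases.

- If $p,r>1$, then $h=0$, no sector is damped, and each multiplier is $(r-1)/(p-1)$.
- If $p>r=1$, then $h=-3$.
- If $r>p=1$, then $h=3$.
- If $p=r=1$, then $h=0$ and $\Lambda=\infty$.

Hence this network is robustly permanent if and only if $p>r$.

## 6. Future Work

We have not characterized robust permanence in rank three or more. The construction in Lemma 3.3 treats the coordinates separately, so its cases (E1) and (E2) give obstructions in any dimension. The converse argument is planar, since Lemma 3.5 uses the fact that the directions at infinity form a circle.

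It would also be interesting to characterize the planar networks that are permanent for all *constant* coefficients. Theorem 1.1 gives a sufficient condition. It is not known to us how to decide the borderline case $\Lambda=1$, where variable coefficients were used to overshoot a turn.
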